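\documentclass[11pt,reqno,tbtags,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\bbT{\mathbb T}
\newcommand\bbN{\mathbb N}
\newcommand\cT{\mathcal T}
\newcommand\cD{\mathcal D}
\newcommand\cI{\mathcal I}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\fG{\mathfrak G}
\newcommand\fS{\mathfrak S}
\newcommand\fA{\mathfrak A}
\newcommand\be{\mathbf e}
\newcommand\ddd{\mathsf d}
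\newcommand\dghp{\mathsf d_{\mathrm{GHP}}}
\newcommand\dd{\,\mathrm d}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}
\newcommand\ga{\alpha}
\newcommand\gL{\Lambda}
\newcommand\Br{\operatorname{Br}}
\newcommand\indic[1]{\boldsymbol1\{#1\}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}

\title[The distance profile determines the tree]
{The distance profile determines the Brownian and stable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60D05; 60J80; 05C05; 60J65}

\begin{document}

\begin{abstract}
The distance profile of a measured tree is the law of the distance between two
independent random points. We prove that the Brownian continuum random tree is
almost surely determined by its distance profile, up to measure-preserving
isometry. In fact, the restriction of the profile to an arbitrarily small
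neighbourhood of $0$ is enough. The same holds for the stable tree of every index
$\alpha\in(1,2)$. Conversely, for every $a>0$, the restriction of the profile to
$[a,\infty)$ almost surely fails to determine the tree.

The proof recovers the distances between branch points from the high frequencies
of the profile, and then assembles the tree from this unlabelled set of numbers.
As a consequence, the macroscopic shape of a large conditioned Galton--Watson tree
can be read off from the numbers of pairs of vertices at distances much smaller
than its diameter.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $T$ be a compact real tree with metric $\ddd$ and a probability measure $\mu$.
(Section~\ref{S:not} contains the definitions used here.) The \emph{distance
profile} of $T$ is the probability measure $\nu_T$ on $[0,\infty)$ given by
\begin{equation}\label{nu}
 \int f\dd\nu_T=\iint f\bigl(\ddd(u,v)\bigr)\,\mu(\mathrm du)\,\mu(\mathrm dv).
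\end{equation}
For a finite tree, the corresponding object is the sequence $\gL(i)$ that counts
ordered pairs of vertices at distance $i$. The two are connected by the following
result, in which $T_\be$ is the Brownian continuum random tree.

\begin{theorem}[Berzunza Ojeda and Janson {\cite[Theorem 1.4]{BJ}}]\label{T0}
Almost surely, $\nu_{T_\be}$ has a continuous density $\gL_\be$. If $\gL_n$ is the
linearly interpolated distance profile of a critical Galton--Watson tree with
offspring variance $\sigma^2\in(0,\infty)$, conditioned to have $n$ vertices, then
\[
 n^{-3/2}\gL_n(xn^{1/2})\dto\frac\sigma2\gL_\be\Bigl(\frac\sigma2x\Bigr)
\]
for the topology of uniform convergence on $[0,\infty)$.
\end{theorem}

This parallels the convergence of the height profile to the local time of a
Brownian excursion \cite{DG}. That local time is well understood, and it retains
only a part of the information in the tree. It solves a stochastic differential
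equation \cite{Pitman}, and conditionally on it the tree is still random, with a
law described by Aldous \cite{Aldous98}. Nothing comparable is known for
$\gL_\be$. Berzunza Ojeda and Janson ask for its distribution
\cite[Problem 1.6]{BJ}, and they propose a study of the stable case
\cite[Section 16]{BJ}.

How much the profile knows about the tree is also an instance of a general inverse
problem. By Gromov's reconstruction theorem \cite[Chapter $3\frac12$]{Gromov}, a
metric measure space is determined by the laws of the distance matrices of $p$
random points, for all $p$. The case $p=2$ alone is \eqref{nu}. Boutin and Kemper
\cite{BK} showed that it determines a generic finite subset of Euclidean space.
M\'emoli and Needham \cite{MN} studied continuous spaces. They found
counterexamples among curves and manifolds, rigidity results for spheres, and
reconstruction results for metric graphs that use the distance distribution seen
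from each individual point.

Our main result solves this problem for the Brownian and stable trees. Let
$\cT_\ga$, $1<\ga\le2$, be the stable tree of index $\ga$ and mass $1$, with
$\cT_2=T_\be$. We regard it as an unrooted, unordered tree, that is, as an element
of the space $\bbT$ of measured compact real trees modulo measure-preserving
isometries.

\begin{theorem}\label{T1}
Let $1<\ga\le2$. There is a Borel set $\fG_\ga\subset\bbT$ with
$\P(\cT_\ga\in\fG_\ga)=1$ and the following property: if $T,T'\in\fG_\ga$, and
$\nu_T$ and $\nu_{T'}$ agree on $(0,\eps)$ for some $\eps>0$, then there is a
measure-preserving isometry from $T$ onto $T'$.

In particular, for every $\eps>0$ there is a Borel map $\Psi_\eps$ such that
\begin{equation}\label{t1}
 \Psi_\eps\bigl(\nu_{\cT_\ga}|_{(0,\eps)}\bigr)=\cT_\ga\qquad\text{a.s.}
\end{equation}
\end{theorem}

Thus the small distances suffice. They are also necessary.

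\begin{theorem}\label{T2}
Let $1<\ga\le2$ and $a>0$. For every Borel map $\Psi$ from finite measures on
$[a,\infty)$ to $\bbT$,
\[
 \P\Bigl(\Psi\bigl(\nu_{\cT_\ga}|_{[a,\infty)}\bigr)=\cT_\ga\Bigr)=0.
\]
\end{theorem}

Theorem~\ref{T1} has the following immediate consequence for the random function
in Theorem~\ref{T0}.

\begin{corollary}\label{C1}
For every $x>0$, the $\sigma$-field generated by $(\gL_\be(y))_{0\le y\le x}$
equals, up to null sets, the $\sigma$-field generated by $T_\be\in\bbT$. In
particular, the germ of $\gL_\be$ at $0$ a.s.\ determines $\gL_\be$ on all of
$[0,\infty)$.
\end{corollary}

\begin{remark}
The completed filtration of $\gL_\be$ is therefore constant on $(0,\infty)$, and
so are all its continuous martingales. Hence, unlike the height profile,
$\gL_\be$ does not solve any stochastic differential equation driven by a Brownian
motion of its own filtration.
\end{remark}

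\begin{remark}
Some restriction on the competitor $T'$ in Theorem~\ref{T1} is needed. Th\"ale and
Tuchel \cite{TT}, settling a conjecture of Aldous, Blanc and Curien \cite{ABC},
proved that every atomless law with $0$ in its support is the distance
distribution of a space that is bi-Lipschitz equivalent to an ultrametric space.
This applies to $\nu_{\cT_\ga}$.
\end{remark}

There is also a version for finite trees. For a finite tree $T$, let $a^{-1}T\in\bbT$
be $T$ with edges of length $1/a$ and the uniform measure on the vertices.

\begin{theorem}\label{T3}
Let $T_n$ be a random tree with $n$ vertices and distance profile $\gL_n$. Suppose
that $a_n\to\infty$ and $a_n^{-1}T_n\dto\cT_\ga$ in $\bbT$. Then there are integers
$r_n=o(a_n)$ and deterministic maps $\Psi_n$ such that
\[
 \dghp\Bigl(\Psi_n\bigl(\gL_n(0),\dots,\gL_n(r_n)\bigr),\,a_n^{-1}T_n\Bigr)\pto0 .
\]
\end{theorem}

The hypothesis holds for conditioned Galton--Watson trees whose offspring
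distribution is critical and in the domain of attraction of an $\ga$-stable law
\cite{AldousIII,Duquesne03}. For finite variance, $a_n$ is a multiple of $\sqrt n$.
Exact reconstruction is impossible there: only $e^{O(\sqrt n\log n)}$ profiles have
support of length $O(\sqrt n)$, so a uniformly random ordered tree typically shares
its profile with exponentially many others.

The proof of Theorem~\ref{T1} has two steps. The first recovers the distances
between branch points. As motivation, note that in a finite tree, for $i\ge1$,
\[
 \gL(i+2)-2\gL(i+1)+\gL(i)=\sum_{\ddd(u,v)=i}(\deg u-2)(\deg v-2).
\]
So the second derivative of the profile is a quadratic form in a noise living on
the tree. In the Brownian case, a product of several Fourier coefficients of this
form, averaged over high frequencies, pairs the points as in Wick's formula and
leaves an integral over closed polygons in the tree (Theorem~\ref{TB}). The
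alternating sum of the sides of a quadrilateral is either $0$ or $\pm2$ times a
distance between two branch points. These distances therefore appear as atoms,
which we detect using products of eight coefficients. In the stable case, two
coefficients suffice (Theorem~\ref{TS}). In the second step, the linear relations
among these distances show how the corresponding arcs fit together.

The idea of computing Fourier moments of the profile from the law of the tree
spanned by finitely many points comes from \cite[Section 15]{BJ}, where it gives
$\E|\widehat{\gL_\be}(\xi)|^2\sim48\xi^{-4}$. The plan of first recovering a set of
lengths and then exploiting their rational independence is modelled on the work of
Gutkin and Smilansky \cite{GS} on quantum graphs; see also \cite{BK,CGT} for
unlabelled distances in Euclidean space. In those works the set of lengths is the
given data or comes from an exact trace formula, and the underlying graph is finite.

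Section~\ref{S:not} collects notation and known facts. The second step, which is
deterministic, is in Section~\ref{S:generic}. The first step is carried out in
Section~\ref{S:B} for $\ga=2$ and in Section~\ref{S:S} for $\ga<2$.
Theorems~\ref{T1} and~\ref{T3} are proved in Section~\ref{S:proof}, and
Theorem~\ref{T2} in Section~\ref{S:large}. Section~\ref{S:further} lists some open
problems, and two technical lemmas are proved in the appendices.

\section{Notation and preliminaries}\label{S:not}

\subsection{Real trees}
In a real tree $T$, the arc with endpoints $u,v$ is denoted $[u,v]$, and the length
of an arc $I$ is $|I|$. A point $u$ is a \emph{leaf} if $T\setminus\{u\}$ is
connected, and a \emph{branch point} if $T\setminus\{u\}$ has at least three
components. The set of branch points is $\Br(T)$, and
\begin{equation}\label{cD}
 \cD(T):=\{\ddd(b,b'):b,b'\in\Br(T),\ b\ne b'\}\subset(0,\infty).
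\end{equation}
The open ball with centre $u$ and radius $r$ is $B(u,r)$.

The space $\bbT$ of compact real trees with a Borel probability measure, modulo
measure-preserving isometries, is Polish for the Gromov--Hausdorff--Prokhorov
metric $\dghp$; see \cite{ADH}. The map $T\mapsto\nu_T$ is continuous for the weak
topology.

\subsection{The Brownian and stable trees}
The tree $\cT_2=T_\be$ is coded by a standard Brownian excursion $\be$. It is the
quotient of $[0,1]$ by the pseudometric $\be(s)+\be(t)-2\min_{[s,t]}\be$, and $\mu$
is the image of Lebesgue measure. For $1<\ga<2$, let $X$ be the spectrally positive
L\'evy process with $\E e^{-\lambda X_t}=e^{t\lambda^\ga}$. Then $\cT_\ga$ is coded
in the same way by the height process of an excursion of $X$ of duration $1$; see
\cite{DLG02}. We use the following known facts.

\begin{itemize}
\item[(F1)] Almost surely, $\mu$ has full support, has no atoms, and is carried by
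the leaves \cite{AldousIII,DLG05}. The law of the rooted tree does not change if
the root is replaced by a point with law $\mu$ \cite{DLG09}.

\item[(F2)] Almost surely, $\mu$ is a multiple of the packing measure of
$(\cT_\ga,\ddd)$ with gauge $r^{\ga/(\ga-1)}(\log\log1/r)^{-1/(\ga-1)}$
\cite{Duquesne12}. (This is stated there under the excursion measure. It passes to
mass $1$ by scaling, since the gauge is regularly varying.)

\item[(F3)] Let $\ga<2$. Almost surely, the branch points of $\cT_\ga$ are in
bijection with the jumps of the excursion of $X$. If $\Delta_b>0$ is the jump
corresponding to $b$, then the mass of the descendants of $b$ in $B(b,r)$ is
asymptotic to $\Delta_br$ as $r\to0$ \cite[Proposition 2]{Miermont}. In particular,
$\liminf_{r\to0}\mu(B(b,r))/r\ge\Delta_b$.
\end{itemize}

\subsection{Spanned subtrees}
Let $V$ be a finite set with $|V|\ge2$. A \emph{shape} on $V$ is an unrooted
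combinatorial tree without vertices of degree $2$ whose leaves are labelled
bijectively by $V$. Let $\fS(V)$ be the finite set of shapes on $V$, and let
$E(\tau)$ be the edge set of a shape $\tau$. An edge is a \emph{leaf edge} if it
contains a leaf, and \emph{internal} otherwise. A shape is \emph{binary} if all its
degrees are $1$ or $3$.

Given $\cT_\ga$, let $(U_i)_{i\in V}$ be independent points with law $\mu$. The
subtree that they span is described by a shape $\tau\in\fS(V)$ and a vector of edge
lengths $\ell\in(0,\infty)^{E(\tau)}$. We write $|\ell|:=\sum_e\ell_e$.

\begin{lemma}\label{Lmarg}
Let $1<\ga\le2$. For each $\tau\in\fS(V)$ there is a function $f_\tau$ such that
\[
 \P(\text{the shape is $\tau$, and the lengths are in }\mathrm d\ell)
 =f_\tau(|\ell|)\dd\ell .
\]
Moreover, the following hold.
\begin{enumerate}
\item $f_\tau$ depends on $\tau$ only through its degree sequence. It is smooth on
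$[0,\infty)$, and there is $c>0$ such that $f_\tau$ and each of its derivatives is
$O(e^{-cs})$.
\item If $\ga=2$, then $f_\tau(s)=4^{|V|-1}se^{-2s^2}$ for binary $\tau$, and
$f_\tau=0$ otherwise.
\item If $\ga<2$ and $|V|=2$, then $f_\tau(0)=0$ and
\begin{equation}\label{gamma}
 f_\tau'(0)=\gamma_\ga:=\ga(\ga-1)\frac{\Gamma(1-1/\ga)}{\Gamma(1/\ga)}.
\end{equation}
\end{enumerate}
\end{lemma}

This restates results of Aldous and of Duquesne and Le Gall; see
Appendix~\ref{A:marg}. We will combine it with the following elementary lemma,
proved in Appendix~\ref{A:osc}.

\begin{lemma}\label{Losc}
Let $L\subseteq E$ be finite sets. Let $g$ be a smooth function on $[0,\infty)^E$
such that $g$ and each of its partial derivatives is $O(e^{-c|\ell|})$, for some
$c>0$. For $K>0$ and $z\in\mathbb C^E$ with all $\operatorname{Re}z_e\ge0$, let
\[
 J_K(z):=\prod_{e\in L}(Kz_e)\int_{[0,\infty)^E}
 g(\ell)\,e^{-K\sum_ez_e\ell_e}\dd\ell .
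\]
Then $J_K(z)$ is bounded uniformly in $K$ and $z$. If $z_e\ne0$ for all $e\in L$,
then
\[
 \lim_{K\to\infty}J_K(z)=\indic{z_e=0\text{ for all }e\notin L}
 \int_{[0,\infty)^{E\setminus L}}g(\ell)\big|_{\ell_e=0,\ e\in L}\dd\ell .
\]
\end{lemma}

\subsection{The statistic}
Let $k\ge2$ be even, and write
\[
 S(x):=x_1-x_2+\dots+x_{k-1}-x_k,\qquad x\in\mathbb R^k .
\]
For a real function $\Phi\in C_c^\infty((0,\infty)^k)$, extended by $0$, and for
$K>0$, define
\begin{equation}\label{AK}
 A_K(\Phi)=A_K(\Phi;T):=\frac1K\int_K^{2K}\xi^{2k}
 \int\Phi(x)\,e^{\ii\xi S(x)}\,\nu_T^{\otimes k}(\mathrm dx)\dd\xi .
\end{equation}
If $\Phi$ is supported in $(0,\eps)^k$, then $A_K(\Phi;T)$ depends on $T$ only
through $\nu_T|_{(0,\eps)}$.

\section{Distances between branch points}\label{S:generic}

Say that a compact real tree with more than one point is \emph{generic} if it has
the following two properties.
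\begin{itemize}
\item[(G1)] Every non-degenerate arc contains a branch point.
\item[(G2)] If $I_1,\dots,I_m$ are arcs whose endpoints are branch points, and
$q_1,\dots,q_m$ are integers with $\sum_jq_j|I_j|=0$, then
$\sum_jq_j\boldsymbol1_{I_j}=0$ outside a finite set.
\end{itemize}

\begin{lemma}\label{Lgen}
For $1<\ga\le2$, the tree $\cT_\ga$ is a.s.\ generic.
\end{lemma}

\begin{proof}
If a non-degenerate arc had no branch point, then the arc without its endpoints
would be an open subset of $\cT_\ga$ containing no leaves. This contradicts (F1),
so (G1) holds.

Let $U_1,U_2,\dots$ be independent with law $\mu$, and let $R_p$ be the subtree
spanned by the first $p$ of them. Almost surely the sample is dense and, by
Lemma~\ref{Lmarg}, the edge lengths of each $R_p$ are linearly independent over
$\mathbb Q$. By density, any finitely many branch points are vertices of $R_p$ for
large $p$. The arcs in (G2) are then unions of edges of $R_p$. Thus
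$\sum_jq_j\boldsymbol1_{I_j}$ equals an integer $N_e$ in the interior of each edge
$e$, and it vanishes off $R_p$. Since $\sum_eN_e\ell_e=\sum_jq_j|I_j|=0$, every
$N_e$ is $0$.
\end{proof}

\begin{theorem}\label{TG}
Let $T$ and $T'$ be generic. If $\cD(T)\cap(0,\eps)=\cD(T')\cap(0,\eps)$ for some
$\eps>0$, then $T$ and $T'$ are isometric.
\end{theorem}

\begin{proof}
Denote the common set by $D$. Let $\cI$ be the set of non-degenerate arcs in $T$ of
length less than $\eps$ whose endpoints are branch points, and define $\cI'$
similarly. By (G2), two arcs in $\cI$ of the same length are equal, and the same
holds in $\cI'$. Hence there is a unique length-preserving bijection $I\mapsto I'$
from $\cI$ to $\cI'$.

We claim that, for $I,J\in\cI$,
\begin{equation}\label{incl}
 I\subseteq J\iff |J|-|I|\text{ is a sum of zero, one or two elements of }D.
\end{equation}
If $I\subseteq J$, then the closure of $J\setminus I$ consists of at most two arcs
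in $\cI$, which gives one implication. Conversely, suppose that
$|J|=|I|+\sum_j|Q_j|$ with $Q_j\in\cI$. By (G2),
$\boldsymbol1_J=\boldsymbol1_I+\sum_j\boldsymbol1_{Q_j}$ outside a finite set, and
thus $I\subseteq J$. Since \eqref{incl} holds in $T'$ too, the bijection and its
inverse preserve inclusion.

A \emph{chain} from $I$ to $J$ is a sequence $I=Q_0,Q_1,\dots,Q_m=J$ in $\cI$ such
that, of any two consecutive arcs, one contains the other. Let $\rho(I,J)$ be the
infimum of $\sum_j|Q_j|$ over all such chains, and define $\rho'$ similarly in
$T'$. Then $\rho'(I',J')=\rho(I,J)$. We show next that, for $u\in I$ and $v\in J$,
\begin{equation}\label{rho}
 \ddd(u,v)\le\rho(I,J)\le\ddd(u,v)+2|I|+2|J| .
\end{equation}
The first inequality holds because consecutive arcs in a chain intersect.

For the second, choose an endpoint $p$ of $I$ and an endpoint $q$ of $J$ with
$\ddd(p,q)$ maximal. Then $0<\ddd(p,q)\le\ddd(u,v)+|I|+|J|$. The intersection
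$[p,q]\cap I$ is a non-degenerate initial segment of $[p,q]$, since otherwise the
other endpoint of $I$ would be farther from $q$. Likewise, $[p,q]\cap J$ is a
non-degenerate final segment. Let $\eta>0$. By (G1), $[p,q]$ is a union of arcs
$Q_1,\dots,Q_m\in\cI$ of total length at most $\ddd(p,q)+\eta$, such that
$p\in Q_1$, $q\in Q_m$, and consecutive arcs have a non-degenerate intersection.
In the sequence $I,Q_1,\dots,Q_m,J$, the intersection of any two consecutive arcs
contains arbitrarily short members of $\cI$, again by (G1). Inserting one at each
step gives a chain of total length at most $|I|+|J|+\ddd(p,q)+2\eta$. This proves
\eqref{rho}.

Finally, for $\eta>0$, let $R_\eta\subset T\times T'$ be the union of the sets
$I\times I'$ over all $I\in\cI$ with $|I|<\eta$. Applying \eqref{rho} in both
trees, we see that $|\ddd(u,v)-\ddd'(u',v')|\le4\eta$ whenever
$(u,u'),(v,v')\in R_\eta$. Both projections of $R_\eta$ are dense, by (G1). Hence
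the Gromov--Hausdorff distance between $T$ and $T'$ is at most $2\eta$. Since $\eta$
is arbitrary and the trees are compact, they are isometric.
\end{proof}

\section{High frequencies, the Brownian case}\label{S:B}

In this section $T=\cT_2$. Let $k$ be even, and let
$H:=\{1,\dots,k\}\times\{0,1\}$. We think of $k$ segments, where segment $j$ has the
two \emph{ends} $(j,0)$ and $(j,1)$. A \emph{gluing} is a partition $\pi$ of $H$
into $k$ blocks, each consisting of an end of an odd segment and an end of an even
segment. For $\mathbf u=(u_B)_{B\in\pi}\in T^\pi$, define
$x^\pi(\mathbf u)\in[0,\infty)^k$ by
\[
 x^\pi_j(\mathbf u):=\ddd(u_B,u_{B'}),\qquad\text{where }(j,0)\in B,\ (j,1)\in B'.
\]
Thus a gluing arranges the segments into closed polygons, and $x^\pi(\mathbf u)$
lists the side lengths when the corners are placed at $\mathbf u$. Define a finite
random measure $M_k$ on $(0,\infty)^k$ by
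\begin{equation}\label{Mk}
 \int\Phi\dd M_k:=4^k\sum_\pi\int_{T^\pi}\Phi\bigl(x^\pi(\mathbf u)\bigr)
 \indic{S(x^\pi(\mathbf u))=0}\,\mu^{\otimes\pi}(\mathrm d\mathbf u),
\end{equation}
where the sum is over all gluings.

\begin{theorem}\label{TB}
For every even $k\ge2$ and every real $\Phi\in C_c^\infty((0,\infty)^k)$,
\[
 A_K(\Phi;\cT_2)\to\int\Phi\dd M_k\qquad\text{in $L^2$, as }K\to\infty .
\]
\end{theorem}

\begin{proof}
Write $A_K:=A_K(\Phi)$ and $Z:=\int\Phi\dd M_k$. The variable $Z$ is real and
bounded. It suffices to show that both $\E|A_K|^2$ and $\E[A_KZ]$ converge to
$\E Z^2$. All shapes in this proof are binary.

Suppose that the label set of a shape $\tau$ contains $H$. Let $P_j$ be the path
between the leaves $(j,0)$ and $(j,1)$, and let
\[
 x_j:=\sum_{e\in P_j}\ell_e,\qquad n_e:=\sum_{j=1}^k(-1)^{j-1}\indic{e\in P_j},
\]
so that $S(x)=\sum_en_e\ell_e$. Let $L_H$ be the set of the $2k$ leaf edges with
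labels in $H$. The edge at the leaf $(j,i)$ has $n_e=(-1)^{j-1}$. Say that $H$ is
\emph{balanced} in $\tau$ if $n_e=0$ for all $e\notin L_H$.

If the label set instead contains the blocks of a gluing $\pi$, let $P_j$ be the
path between the blocks containing $(j,0)$ and $(j,1)$, and define $x_j$ and $n_e$
as before. Say that $\pi$ is \emph{balanced} if $n_e=0$ for all $e$. For
Lebesgue-a.e.\ $\ell$, we have $S(x)=0$ if and only if $\pi$ is balanced.

Primes refer to a second, disjoint copy $H'$ of $H$ and its gluings. By
\eqref{Mk} and Lemma~\ref{Lmarg},
\begin{equation}\label{Z2}
 \E Z^2=4^{2k}\sum_{\pi,\pi'}\
 \sum_{\substack{\tau\in\fS(\pi\sqcup\pi')\\ \pi,\pi'\text{ balanced}}}
 \int\Phi(x)\Phi(x')f_\tau(|\ell|)\dd\ell .
\end{equation}

\smallskip
\emph{Step 1: the structure of balanced shapes.}
Let $V$ be a non-empty label set disjoint from $H$. Consider the shapes
$\tau\in\fS(H\sqcup V)$ in which $H$ is balanced and every $P_j$ contains an
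internal edge. We claim that they correspond bijectively to the pairs
$(\pi,\tau^\circ)$ such that $\pi$ is a gluing and $\pi$ is balanced in
$\tau^\circ\in\fS(\pi\sqcup V)$.

Take such a $\tau$ and a vertex of degree $3$, with edges $e_1,e_2,e_3$. Each path
$P_j$ contains zero or two of these edges, so $n_{e_1}+n_{e_2}+n_{e_3}$ is even.
Since $H$ is balanced, $n_e$ is odd exactly when $e\in L_H$. Hence the vertex is
adjacent to zero or two leaves in $H$, and this partitions $H$ into pairs. The two
ends in a pair belong to different segments $j$ and $j^*$, because $P_j$ contains
an internal edge. The third edge $e$ at their common neighbour lies in $P_j$ and
$P_{j^*}$, and in no other of the $k$ paths. Thus
$0=n_e=(-1)^{j-1}+(-1)^{j^*-1}$, and the pairs form a gluing $\pi$.

Now delete the leaves in $H$, and label the common neighbour of each pair by that
pair. This gives a binary shape $\tau^\circ$ with
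$E(\tau^\circ)=E(\tau)\setminus L_H$ and with the same numbers $n_e$, so $\pi$ is
balanced in $\tau^\circ$. The inverse operation attaches two leaves to each block
of $\pi$. This proves the claim.

When $\ell_e=0$ for $e\in L_H$, the vector $x$ is the same in $\tau$ and
$\tau^\circ$. Paths between leaves in $V$ are not affected. Moreover, $\tau^\circ$
has $k$ leaves fewer than $\tau$, so Lemma~\ref{Lmarg}(ii) gives
\begin{equation}\label{4k}
 f_\tau=4^kf_{\tau^\circ}.
\end{equation}

\smallskip
\emph{Step 2: the second moment.}
The measure $\nu_T^{\otimes k}$ is the law of the $k$ distances determined by
independent points indexed by $H$. Substitute $\xi=Ks$ in \eqref{AK} and use
Lemma~\ref{Lmarg}. This gives
\begin{multline}\label{A2}
 \E|A_K|^2=\sum_{\tau\in\fS(H\sqcup H')}\int_1^2\!\!\int_1^2(Ks)^{2k}(Ks')^{2k}\\
 \times\int\Phi(x)\Phi(x')f_\tau(|\ell|)\,e^{-K\sum_ez_e\ell_e}\dd\ell\dd s\dd s',
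\end{multline}
where $z_e:=-\ii(sn_e-s'n'_e)$. Let $L:=L_H\cup L_{H'}$. The two edges at the ends
of segment $j$ both have $z_e=-\ii s(-1)^{j-1}$, and similarly for $H'$. Hence
\[
 \prod_{e\in L}(Kz_e)=(-K^2s^2)^k(-K^2s'^2)^k=(Ks)^{2k}(Ks')^{2k}.
\]
So the integrand in $(s,s')$ is $J_K(z)$ from Lemma~\ref{Losc}, with
$g=\Phi(x)\Phi(x')f_\tau(|\ell|)$.

If $s/s'$ is irrational, then $z_e=0$ if and only if $n_e=n'_e=0$. Note also that
$n_e=0$ on $L_{H'}$ and $n'_e=0$ on $L_H$. Lemma~\ref{Losc} and dominated
convergence thus yield
\[
 \E|A_K|^2\to\sum_{\substack{\tau\in\fS(H\sqcup H')\\ H,H'\text{ balanced}}}
 \int\Phi(x)\Phi(x')f_\tau(|\ell|)\big|_{\ell_e=0,\ e\in L}\dd\ell .
\]
If some $P_j$ or $P'_j$ has no internal edge, then $x_j=0$ or $x'_j=0$ here, and
the term vanishes. To the remaining shapes we apply Step 1, first for $H$ and then
for $H'$. By \eqref{4k}, the sum becomes \eqref{Z2}.

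\smallskip
\emph{Step 3: the mixed moment.}
In the same way,
\begin{multline*}
 \E[A_KZ]=4^k\sum_{\pi'}\
 \sum_{\substack{\tau\in\fS(H\sqcup\pi')\\ \pi'\text{ balanced}}}
 \int_1^2(Ks)^{2k}\\
 \times\int\Phi(x)\Phi(x')f_\tau(|\ell|)\,e^{\ii Ks\sum_en_e\ell_e}\dd\ell\dd s .
\end{multline*}
Apply Lemma~\ref{Losc} with $L=L_H$ and $z_e=-\ii sn_e$. Since $k$ is even,
$\prod_{e\in L}(Kz_e)=(Ks)^{2k}$. In the limit, only the shapes in which $H$ is
balanced remain, with $\ell_e=0$ for $e\in L_H$. One application of Step 1 and
\eqref{4k} turns the limit into \eqref{Z2}.
\end{proof}

The distances between branch points become visible for $k=8$. Let
\begin{equation}\label{Y}
 Y(x):=\tfrac12(x_1-x_2+x_3-x_4).
\end{equation}

\begin{lemma}\label{Latoms}
Almost surely, for every $\eps>0$,
\[
 \bigl\{t>0:M_8\{x\in(0,\eps)^8:Y(x)=t\}>0\bigr\}=\cD(\cT_2)\cap(0,\eps).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{Lmarg}, we may assume that $\mu^{\otimes4}$-a.e.\ quadruple spans a
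binary tree with four leaves, and that
$\mu^{\otimes3}\{(u,u',v):\ddd(u,v)=\ddd(u',v)\}=0$. The latter means that, for
$\mu$-a.e.\ $v$, the image of $\mu$ under $\ddd(\cdot,v)$ has no atoms.

If $v_1,\dots,v_4$ span a binary tree with internal edge $[b,b']$, then
\begin{multline}\label{four}
 \tfrac12\bigl(\ddd(v_1,v_2)-\ddd(v_2,v_3)+\ddd(v_3,v_4)-\ddd(v_4,v_1)\bigr)\\
 =\begin{cases}
 \ddd(b,b'),&\text{if $[b,b']$ separates $v_1,v_4$ from $v_2,v_3$},\\
 -\ddd(b,b'),&\text{if $[b,b']$ separates $v_1,v_2$ from $v_3,v_4$},\\
 0,&\text{otherwise}.
 \end{cases}
\end{multline}

Suppose that $t>0$ belongs to the set on the left-hand side of the lemma. Then, for
some gluing $\pi$, the conditions $x^\pi(\mathbf u)\in(0,\eps)^8$ and
$Y(x^\pi(\mathbf u))=t$ hold on a set of positive measure. Regard $\pi$ as a
multigraph whose vertices are the blocks and whose edges are the segments. Every
vertex meets one odd and one even edge. Consider the subgraph formed by the edges
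$1,\dots,4$.

If this subgraph had a vertex $B$ of degree $1$, with neighbour $B'$, then $Y$
would be $\pm\frac12\ddd(u_B,u_{B'})$ plus terms not involving $u_B$. By Fubini's
theorem, $\{Y=t\}$ would be a null set. Hence the subgraph is a union of cycles
whose edges alternate in parity. If it consists of two cycles of length $2$, then
$Y=0$, which is excluded. So it is a cycle of length $4$, and $Y$ is the left-hand
side of \eqref{four} for a suitable numbering of the corners. Since $t>0$, we are
in the first case of \eqref{four}. Therefore
$t=\ddd(b,b')\le\ddd(v_1,v_2)<\eps$ for two branch points $b$ and $b'$.

Conversely, let $t=\ddd(b,b')<\eps$ for distinct branch points $b$ and $b'$, and
let $r:=(\eps-t)/2$. Choose two components of $T\setminus\{b\}$ not containing
$b'$, and let $C_1,C_2$ be their intersections with $B(b,r)$. Define $C_1',C_2'$ in
the same way at $b'$. These four sets have positive mass, by (F1). Take a gluing
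that arranges the segments $1,\dots,4$ in this order into a quadrilateral with
corners $v_1,\dots,v_4$, and the segments $5,\dots,8$ into one with corners
$w_1,\dots,w_4$. Suppose that
\[
 (v_1,v_4,v_2,v_3)\quad\text{and}\quad(w_1,w_2,w_3,w_4)\quad\text{belong to }
 C_1\times C_2\times C_1'\times C_2' ,
\]
which is an event of positive measure. Then all eight side lengths are in
$(0,\eps)$. By \eqref{four}, the alternating sum of the first four is $2t$ and that
of the last four is $-2t$. Thus $S=0$ and $Y=t$, as required.
\end{proof}

\section{High frequencies, the stable case}\label{S:S}

In this section $T=\cT_\ga$ with $1<\ga<2$, and $k=2$. Here the high frequencies of
the profile are concentrated at the branch points. With $\Delta_b$ as in (F3),
define the measures
\[
 m:=\sum_{b\in\Br(T)}\Delta_b^2\,\delta_b,\qquad
 m_K(\mathrm du):=K^2\Bigl(\int e^{-K\ddd(u,v)}\mu(\mathrm dv)\Bigr)\mu(\mathrm du).
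\]

\begin{lemma}\label{Lm}
The measure $m$ is a.s.\ finite, and $m_K\to m$ weakly, in probability, as
$K\to\infty$.
\end{lemma}

\begin{proof}
We first compute $\E m(T)$. Let $\bbN$ be the excursion measure of $X$ above its
infimum. Normalize it so that the duration $\zeta$ satisfies
$\bbN[1-e^{-\lambda\zeta}]=\lambda^{1/\ga}$. Let $\Pi$ be the L\'evy measure of $X$,
so that $\int r^2e^{-r}\Pi(\mathrm dr)=\ga(\ga-1)$. For $X$ started at $x>0$, the
hitting time of $0$ has Laplace transform $e^{-x}$ at the point $1$. The Markov
property and the compensation formula give
\begin{align*}
 \bbN\Bigl[e^{-\zeta}\sum_{t<\zeta}(\Delta X_t)^2\Bigr]
 &=\bbN\Bigl[\sum_{t<\zeta}(\Delta X_t)^2e^{-t-X_t}\Bigr]
 =\ga(\ga-1)\,\bbN\Bigl[\int_0^\zeta e^{-t-X_t}\dd t\Bigr]\\
 &=\ga(\ga-1)\,\bbN[\zeta e^{-\zeta}]=\ga-1 .
\end{align*}
Under $\bbN$, the duration has density $x^{-1-1/\ga}/(\ga\Gamma(1-1/\ga))$, and
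the jumps scale as $\zeta^{1/\ga}$. So the left-hand side also equals
$\E m(T)\cdot\Gamma(1/\ga)/(\ga\Gamma(1-1/\ga))$. Hence $\E m(T)=\gamma_\ga$, the
constant in \eqref{gamma}. On the other hand, if $f$ is the density in
Lemma~\ref{Lmarg}(iii), then
\begin{equation}\label{EmK}
 \E m_K(T)=K^2\int_0^\infty e^{-Ks}f(s)\dd s\to f'(0)=\E m(T).
\end{equation}

Next, let $b\in\Br(T)$ and $r>0$. By the triangle inequality,
\begin{align*}
 m_K\bigl(B(b,r)\bigr)^{1/2}
 &\ge K\int_{B(b,r)}e^{-K\ddd(b,u)}\mu(\mathrm du)\\
 &=\int_0^\infty K\mu\bigl(B(b,\min(r,t/K))\bigr)e^{-t}\dd t .
\end{align*}
Fatou's lemma and (F3) yield $\liminf_Km_K(B(b,r))\ge\Delta_b^2$. Apply this to
disjoint small balls around finitely many branch points. It follows that, a.s.,
\begin{equation}\label{open}
 \liminf_{K\to\infty}m_K(O)\ge m(O)\qquad\text{for every open }O\subseteq T.
\end{equation}
In particular, $\E(m(T)-m_K(T))^+\to0$ by dominated convergence. Together with
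\eqref{EmK}, this shows that $m_K(T)\to m(T)$ in $L^1$. Thus every sequence of
values of $K$ tending to $\infty$ has a subsequence along which $m_K(T)\to m(T)$
a.s. Along it, $m_K\to m$ weakly a.s., by \eqref{open} and the portmanteau theorem.
\end{proof}

\begin{theorem}\label{TS}
Let $1<\ga<2$. For every real $\Phi\in C_c^\infty((0,\infty)^2)$, as $K\to\infty$,
\[
 A_K(\Phi;\cT_\ga)\pto
 2\sum_{b\ne b'}\Delta_b^2\Delta_{b'}^2\,\Phi\bigl(\ddd(b,b'),\ddd(b,b')\bigr),
\]
where the sum is over ordered pairs of branch points.
\end{theorem}

\begin{proof}
Let $\varphi(x):=\Phi(x,x)$ and
\[
 Z_K:=2\iint\varphi(\ddd(u,v))\,m_K(\mathrm du)\,m_K(\mathrm dv).
\]
By Lemma~\ref{Lm}, $Z_K$ converges in probability to the stated limit. So it is
enough to prove that $\E|A_K-Z_K|^2\to0$, where $A_K:=A_K(\Phi)$. With
$x_{ij}:=\ddd(u_i,u_j)$, we have
\begin{align*}
 A_K&=\int_1^2(Ks)^4\int_{T^4}\Phi(x_{12},x_{34})\,e^{\ii Ks(x_{12}-x_{34})}
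 \dd\mu^{\otimes4}\dd s,\\
 Z_K&=K^4\int_{T^4}\varphi(x_{12})
 \bigl(e^{-K(x_{13}+x_{24})}+e^{-K(x_{14}+x_{23})}\bigr)\dd\mu^{\otimes4}.
\end{align*}

In a shape containing the labels $1,\dots,4$, let $P_{ij}$ be the path from $i$ to
$j$. The three exponentials above have the form $e^{-K\sum_ez_e\ell_e}$, with $z_e$
equal to, respectively,
\begin{gather*}
 -\ii s\bigl(\indic{e\in P_{12}}-\indic{e\in P_{34}}\bigr),\\
 \indic{e\in P_{13}}+\indic{e\in P_{24}},\qquad
 \indic{e\in P_{14}}+\indic{e\in P_{23}}.
\end{gather*}
In each case, the product of $Kz_e$ over the four leaf edges is the prefactor,
$(Ks)^4$ or $K^4$.

Let $F,F'\in\{A,Z\}$. Expand $\E[F_K\overline{F'_K}]$ by Lemma~\ref{Lmarg}, using
eight points labelled $1,\dots,4,1',\dots,4'$. We get finitely many integrals as in
Lemma~\ref{Losc}, possibly averaged over $s$ and $s'$. Here $L$ is the set of all
leaf edges, and the coefficient of $-K\ell_e$ in the exponent is
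$z_e+\overline{z'_e}$. For a.e.\ $(s,s')$, this coefficient vanishes only if
$z_e=z'_e=0$. Lemma~\ref{Losc} and dominated convergence give
\begin{equation}\label{ww}
 \E\bigl[F_K\overline{F'_K}\bigr]\to
 \sum_\tau\int w_F\,w'_{F'}\,f_\tau(|\ell|)\big|_{\ell_e=0,\ e\in L}\dd\ell .
\end{equation}
The weights are
\begin{align*}
 w_A&:=\Phi(x_{12},x_{34})\,
 \indic{\text{$P_{12}$ and $P_{34}$ have the same internal edges}},\\
 w_Z&:=\varphi(x_{12})\bigl(\indic{1\sim3,\ 2\sim4}+\indic{1\sim4,\ 2\sim3}\bigr),
\end{align*}
where $i\sim j$ means that the leaves $i$ and $j$ have the same neighbour. The
weights $w'_A$ and $w'_Z$ are defined in the same way from the primed labels.

We claim that $w_A=w_Z$ when the leaf edges have length $0$. If $P_{12}$ has no
internal edge, then $x_{12}=0$ and both weights vanish. Otherwise, the internal
edges of $P_{12}$ form a path between two distinct vertices. Then $P_{34}$ has the
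same internal edges if and only if the leaves $3$ and $4$ are attached to these two
vertices, one to each. This happens if and only if one of the two indicators in
$w_Z$ equals $1$, and they cannot both equal $1$. In this case $x_{34}=x_{12}$. The
claim follows, and likewise $w'_A=w'_Z$.

Consequently, the limit in \eqref{ww} is the same for all four choices of
$(F,F')$, and $\E|A_K-Z_K|^2\to0$.
\end{proof}

\section{Reconstruction of the tree}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $\ga=2$, let $k:=8$ and $M:=M_8$, and define $Y$ by \eqref{Y}. If $\ga<2$, let
$k:=2$ and $Y(x):=x_1$, and let $M$ be the sum over $b\ne b'$ of point masses
$2\Delta_b^2\Delta_{b'}^2$ at $(\ddd(b,b'),\ddd(b,b'))$. In both cases $M$ is a
finite random measure on $(0,\infty)^k$. By Theorem~\ref{TB} or~\ref{TS},
$A_K(\Phi)\pto\int\Phi\dd M$ for every real $\Phi\in C_c^\infty((0,\infty)^k)$.
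Furthermore, a.s., $T=\cT_\ga$ satisfies
\begin{equation}\label{DM}
 \cD(T)\cap(0,\eps)=\bigl\{t>0:M\{x\in(0,\eps)^k:Y(x)=t\}>0\bigr\}
 \quad\text{for all }\eps>0 .
\end{equation}
This is Lemma~\ref{Latoms} for $\ga=2$, and it follows from $\Delta_b>0$ for
$\ga<2$.

Choose a countable family $\cF$ of real functions in $C_c^\infty((0,\infty)^k)$
such that, for each rational $\eps>0$, those supported in $(0,\eps)^k$ separate the
finite measures on $(0,\eps)^k$. By a diagonal argument, there is a deterministic
sequence $K_n\to\infty$ such that, a.s.,
\begin{equation}\label{Kn}
 A_{K_n}(\Phi;T)\to\int\Phi\dd M\qquad\text{for all }\Phi\in\cF .
\end{equation}
Consider the following properties of $T\in\bbT$:
\begin{enumerate}
\item $T$ is generic;
\item $\mu$ is a multiple of the packing measure in (F2);
\item there is a finite measure $M$ satisfying \eqref{DM} and \eqref{Kn}.
\end{enumerate}
By Lemma~\ref{Lgen}, (F2) and the above, $\cT_\ga$ has all three a.s. Since
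$\cT_\ga$ is a Borel function of an excursion, which takes values in a Polish
space, Lusin's theorem gives a $\sigma$-compact set $\fG_\ga\subset\bbT$ of
probability $1$ on which they all hold.

Let $T,T'\in\fG_\ga$ have profiles that agree on $(0,\eps)$. We may assume that
$\eps$ is rational. By \eqref{AK}, $A_K(\Phi;T)=A_K(\Phi;T')$ for all $K$ and all
$\Phi$ supported in $(0,\eps)^k$. By \eqref{Kn}, the corresponding measures $M$ and
$M'$ agree on $(0,\eps)^k$. Then \eqref{DM} gives
$\cD(T)\cap(0,\eps)=\cD(T')\cap(0,\eps)$, and Theorem~\ref{TG} provides an isometry
from $T$ onto $T'$. An isometry preserves packing measures. By (ii), it therefore
maps the probability measure of $T$ to that of $T'$.

We have shown that the Borel map $T\mapsto\nu_T|_{(0,\eps)}$ is injective on
$\fG_\ga$. By the Lusin--Souslin theorem \cite[Section 15.A]{Kechris}, its image is
Borel and its inverse is Borel. Extending the inverse by a constant gives
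$\Psi_\eps$ in \eqref{t1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix $\eta>0$, and let $R(T)$ be the finite measure $(\eta-x)^+\nu_T(\mathrm dx)$.
The map $R$ is continuous on $\bbT$ for the weak topology, and it is injective on
$\fG_\ga$ by Theorem~\ref{T1}. Choose a compact set $\mathfrak K\subset\fG_\ga$
with $\P(\cT_\ga\in\mathfrak K)>1-\eta$.

There is an open set $\mathfrak O\supset\mathfrak K$ such that
\begin{equation}\label{stab}
 T,T'\in\mathfrak O\ \text{ and }\ R(T)=R(T')\implies\dghp(T,T')<\eta .
\end{equation}
Otherwise there would be pairs violating \eqref{stab} arbitrarily close to
$\mathfrak K$. A subsequential limit would be a pair of distinct elements of
$\mathfrak K$ with the same image under $R$, which is impossible.

Let $\Psi_n^\eta$ map a vector $(\lambda_i)_{0\le i\le\eta a_n}$ to some element of
$\mathfrak O$ of the form $a_n^{-1}T$, where $T$ has $n$ vertices and $\lambda_i$
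ordered pairs at distance $i$ for each $i\le\eta a_n$. If there is no such element,
define the value arbitrarily. The vector determines $R(a_n^{-1}T)$. Hence, by
\eqref{stab}, the estimate $\Psi_n^\eta((\gL_n(i))_{i\le\eta a_n})$ is within
distance $\eta$ of $a_n^{-1}T_n$ whenever $a_n^{-1}T_n\in\mathfrak O$. By the
portmanteau theorem, this has probability greater than $1-\eta$ for all large $n$.
Now let $\eta=\eta_n\to0$ sufficiently slowly, and take
$r_n:=\lfloor\eta_na_n\rfloor$.
\end{proof}

\section{Large distances}\label{S:large}

To prove Theorem~\ref{T2}, we modify the tree in a way that preserves its law and
all its large distances.

Let $T=\cT_\ga$, and let $U_1,U_2,\dots$ be independent with law $\mu$. Let $b$ be
the branch point of the subtree spanned by $U_1,U_2,U_3$, and let
$h(u):=\ddd(b,u)$. For $i=1,2$, let $C_i$ be the component of $T\setminus\{b\}$
that contains $U_i$.

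Fix $y>0$. If $h(U_1),h(U_2)>y$, let $o_i$ be the point of $[b,U_i]$ at distance
$y$ from $b$, and let $O_i$ be the component of $T\setminus\{o_i\}$ that contains
$U_i$. Detach $O_1$ and $O_2$, and reattach $O_1$ at $o_2$ and $O_2$ at $o_1$. This
gives a tree $T^y$ on the same set, with the same measure and a new metric
$\ddd^y$. If $\min(h(U_1),h(U_2))\le y$, let $T^y:=T$.

\begin{lemma}\label{Lswap}
For each $y>0$, the tree $T^y$ has the same law in $\bbT$ as $T$. Moreover,
$T^y\to T$ in $\bbT$ as $y\to0$.
\end{lemma}

\begin{proof}
For $p\ge3$, the subtree spanned by $U_1,\dots,U_p$ in $T^y$ is obtained from the
one in $T$ by the same exchange. Root this subtree at $b$. For a fixed shape, use
the heights $h(v)$ of the vertices $v\ne b$ as coordinates in place of the edge
lengths. This linear change of variables has determinant $\pm1$.

Up to a null set, the region $\{h(U_1),h(U_2)>y\}$ is divided into finitely many
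pieces, according to the shape and to the edges $e_1\subseteq[b,U_1]$ and
$e_2\subseteq[b,U_2]$ that cross height $y$. On each piece, the operation exchanges
the upper endpoints of $e_1$ and $e_2$ and keeps the heights of all vertices. So it
maps the piece bijectively onto another piece, preserving Lebesgue measure. It also
preserves the degree sequence and the total length, and it is an involution. By
Lemma~\ref{Lmarg}(i), it preserves the law of the spanned subtree.

Thus the matrices $(\ddd(U_i,U_j))_{i,j}$ and $(\ddd^y(U_i,U_j))_{i,j}$ have the
same law. Both trees are a.s.\ recovered from their matrices in the same way, by
taking the completion of the sample and the limit of its empirical measures. This
proves the first claim.

For the second, root both trees at $b$. The function $h$ is the same in both. The
height of the last common ancestor of two points can change only if it is at most
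$y$ in both trees. Hence $|\ddd^y-\ddd|\le2y$. Since the measure is unchanged,
$\dghp(T^y,T)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\cE$ be the event that $h<a/2$ on $C_1\cup C_2$, and let
$\cE_y:=\cE\cap\{h(U_1),h(U_2)>y\}$. Up to null sets, $\cE_y$ increases to $\cE$ as
$y$ decreases to $0$.

We first check that $\P(\cE\mid T)>0$ a.s. Take two distinct leaves $o$ and $u$. As
$v\to u$ along $[o,u]$, the compact sets $\{w:v\in[o,w]\}$ decrease to $\{u\}$, so
their diameters tend to $0$. By (G1), one of these sets has diameter less than
$a/2$ and has $v\in\Br(T)$. With positive probability, $U_1$ and $U_2$ lie in two
different components of $T\setminus\{v\}$ not containing $o$, while $U_3$ lies in
the component of $o$. Then $b=v$, and $\cE$ occurs.

Suppose now that $\cE_y$ occurs. The distance between two points can change only if
both lie in $C_1\cup C_2$, and then it is less than $a$ in both trees. Hence
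\begin{equation}\label{tail}
 \nu_{T^y}|_{[a,\infty)}=\nu_T|_{[a,\infty)} .
\end{equation}
However, $T^y$ is not isometric to $T$. To see this, use (G1) to choose a branch
point $c_1$ in the interior of $[b,o_1]$ and a branch point $c_2$ in the interior
of $[o_2,U_2]$. Both are branch points of $T^y$, and
$\ddd^y(c_1,c_2)=h(c_2)-h(c_1)$. If this number belonged to $\cD(T)$, then (G2)
would give $[b,c_1]\subseteq[b,c_2]$ in $T$, which is false. So
$\cD(T^y)\ne\cD(T)$.

Let $\fA$ be the Borel set of all $T'\in\bbT$ with
$\Psi(\nu_{T'}|_{[a,\infty)})=T'$. By \eqref{tail}, on $\cE_y$ the distinct trees
$T$ and $T^y$ cannot both belong to $\fA$. For any bounded continuous $\phi$ on
$\bbT$, the equality in law from Lemma~\ref{Lswap} gives
\[
 \P(T\in\fA,\ \cE_y)\le\E|\boldsymbol1_\fA(T)-\boldsymbol1_\fA(T^y)|
 \le2\E|\boldsymbol1_\fA(T)-\phi(T)|+\E|\phi(T)-\phi(T^y)| .
\]
Let $y\to0$. The last term tends to $0$ by Lemma~\ref{Lswap}, and the preceding one
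can be made arbitrarily small by the choice of $\phi$. Thus $\P(T\in\fA,\ \cE)=0$.
Since $\P(\cE\mid T)>0$ a.s., we conclude that $\P(T\in\fA)=0$.
\end{proof}

\section{Further remarks}\label{S:further}

\begin{remark}
Theorem~\ref{T1} shows that $\gL_\be$, as a process, is as complex as the tree
itself. It does not identify the law of $\gL_\be(x)$ for a fixed $x$, so
\cite[Problem 1.6]{BJ} is not settled here.
\end{remark}

The proof of Theorem~\ref{T3} uses compactness and gives no rate.

\begin{problem}
For a conditioned Galton--Watson tree with finite offspring variance, how small can
$r_n$ be? Is $r_n=n^{1/2-\delta}$ enough for some $\delta>0$?
\end{problem}

Our two cases use different statistics. For a L\'evy tree with both a Brownian part
and jumps, the two kinds of terms would appear together in the limit of \eqref{AK}.

\begin{problem}
Does Theorem~\ref{T1} hold for all L\'evy trees? Is the Brownian sphere a.s.\
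determined by the law of the distance between two random points?
\end{problem}

\appendix

\section{Proof of Lemma~\ref{Lmarg}}\label{A:marg}

By (F1), we may use the root as one of the $p:=|V|$ points. For $\ga=2$, the lemma
is \cite[Corollary 22]{AldousIII}, after halving all lengths; see also
\cite[Section 15]{BJ}.

Let $\ga<2$ and $\kappa:=1-1/\ga\in(0,\frac12)$. Let $q(t,\cdot)$ be the probability
density with Laplace transform $e^{-t\lambda^\kappa}$. Duquesne and Le Gall
\cite[Theorem 3.3.3]{DLG02} describe the ordered tree spanned by the root and $p-1$
random points; see also \cite{GH}. The probability of each ordered shape depends
only on its degree sequence. Given a shape with $N$ edges, put
$\delta:=p-1-\kappa N-1/\ga$. If $p\ge3$, then $\delta>0$, and the edge lengths have
a density proportional to
\[
 \int_0^1u^{\delta-1}q(\ga|\ell|,1-u)\dd u .
\]
If $p=2$, then $\delta=0$, and the density is proportional to $q(\ga|\ell|,1)$.

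The number of orderings of a labelled shape also depends only on its degree
sequence. Hence $f_\tau(s)=C_\tau h_\delta(s)$, where $C_\tau$ and $\delta$ depend
only on the degree sequence, and $h_\delta(s)$ is the value at $1$ of the function
with Laplace transform $\lambda^{-\delta}e^{-\ga s\lambda^\kappa}$.

For $s>0$, invert the Laplace transform and deform the contour. This gives
\begin{equation}\label{hankel}
 h_\delta(s)=\frac1{2\pi\ii}\int_{\mathcal H}
 \lambda^{-\delta}e^{\lambda-\ga s\lambda^\kappa}\dd\lambda ,
\end{equation}
where $\mathcal H$ consists of the rays $\{\arg\lambda=\pm3\pi/4,\ |\lambda|\ge1\}$
joined by the arc of the unit circle through $1$. On $\mathcal H$, the factor
$e^\lambda$ decays exponentially, and
$\operatorname{Re}\lambda^\kappa\ge\cos(3\pi/8)>0$ because $\kappa<\frac12$. We may
therefore differentiate under the integral sign for all $s\ge0$, and (i) follows.

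For (iii), we use Hankel's formula
$\frac1{2\pi\ii}\int_{\mathcal H}\lambda^{-z}e^\lambda\dd\lambda=1/\Gamma(z)$. With
\eqref{hankel}, it gives
\[
 h_0(0)=0,\qquad
 h_0'(0)=-\frac{\ga}{\Gamma(-\kappa)}=\frac{\ga\kappa}{\Gamma(1-\kappa)},\qquad
 \int_0^\infty h_0(s)\dd s=\frac1{\ga\Gamma(\kappa)} .
\]
For $p=2$, the function $f_\tau$ is a probability density, so
$f_\tau=\ga\Gamma(\kappa)h_0$. Since $\ga\kappa=\ga-1$, we obtain \eqref{gamma}.
\qed

\section{Proof of Lemma~\ref{Losc}}\label{A:osc}

If $\phi$ and $\phi'$ decay exponentially and $\operatorname{Re}w\ge0$, then
\begin{equation}\label{parts}
 w\int_0^\infty\phi(t)e^{-wt}\dd t=\phi(0)+\int_0^\infty\phi'(t)e^{-wt}\dd t .
\end{equation}
Apply \eqref{parts} with $w=Kz_e$ in each of the variables $\ell_e$, $e\in L$. With
$\partial_Q:=\prod_{e\in Q}\partial/\partial\ell_e$, this yields
\[
 J_K(z)=\sum_{Q\subseteq L}\int_{[0,\infty)^{Q\cup(E\setminus L)}}
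 \Bigl(\partial_Qg(\ell)\,e^{-K\sum_ez_e\ell_e}\Bigr)
 \Big|_{\ell_e=0,\ e\in L\setminus Q}\dd\ell .
\]
Each term is bounded uniformly in $K$ and $z$.

If a term has an integration variable $\ell_e$ with $z_e\ne0$, then one more
application of \eqref{parts} shows that the term is $O(1/(K|z_e|))$. When $z_e\ne0$
on $L$, this covers every term with $Q\ne\emptyset$. It also covers the term with
$Q=\emptyset$, unless $z_e=0$ for all $e\notin L$. In that case, this term does not
depend on $K$ and equals the stated limit.
\qed

\end{document}
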